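# Canonical covers of arbitrary degree of varieties of minimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety of general type of dimension $m$ whose canonical morphism has degree $n$ onto a variety of minimal degree. Gallego and Purnaprajna found the generators of the canonical ring of $X$ when $n=3$ and $X$ is pluriregular. We extend their theorem in two directions.

In Section 2 we allow any $n$. We decide exactly when generators of degree greater than $m$ are needed, and we count all the generators when they are. This gives a converse to a theorem of Green in every dimension.

In Sections 3 and 4 we remove pluriregularity. It is automatic if $n=3$, or if $n$ is an odd prime and $m\ge 2n-3$. If $n$ is an odd prime, $X$ is smooth with ample canonical bundle and $m\ge 12n^3$, the ring is generated in degree at most $(m+2)/2$. This bound is sharp for every such $n$. We also answer a question of Gallego and Purnaprajna on projective normality.

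## 1. Introduction

This article concerns the canonical ring $R=\bigoplus_k H^0(X,K_X^{\otimes k})$ of a variety $X$ of general type of dimension $m\ge2$. We assume that $K_X$ is base-point-free and that the canonical morphism $\pi$ has degree $n$ onto a variety $Y\subset\mathbf P^{r+m-1}$ of minimal degree $r$. Passing to the canonical model changes neither $R$ nor the groups $H^i(\mathcal O_X)$. So we let $X$ have canonical singularities and ample canonical bundle, and we call $\pi$ a *canonical cover*. One says that $X$ is *pluriregular* if $H^i(\mathcal O_X)=0$ for $0<i<m$.

These covers are the case left out by a theorem of Green [G]: the canonical ring of a smooth pluriregular variety of general type with base-point-free canonical bundle is generated in degree at most $m$, provided that the canonical image is not of minimal degree. Regular surfaces were settled for all $n$ in [GP1], and double covers of any dimension are studied in [BCG]. For pluriregular triple covers, [GP2, Theorem 1] shows that the generators of degree greater than $1$ are:

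- $r/2$ of degree $(m+1)/2$, if $m$ is odd;
- $r$ of degree $(m+2)/2$ and $r-1$ of degree $m+1$, if $m$ is even.

Our first result treats all $m$ and $n$ together. The preimage of a general curve section of $Y$ is a cover $\varphi:C\to\mathbf P^1$, and we will see that
$$\varphi_*\mathcal O_C=\mathcal O\oplus\mathcal O(-a_1)\oplus\cdots\oplus\mathcal O(-a_{n-2})\oplus\mathcal O(-mr-2),$$
with $a_1\le\dots\le a_{n-2}$ and $a_i+a_{n-1-i}=mr+2$. Let $g_k$ be the number of minimal generators of $R$ of degree $k$, and put
$$h_k=\sum_{\lceil a_i/r\rceil=k}(kr-a_i+1).$$

**Theorem 1.** *Let $\pi:X\to Y$ be a canonical cover of any degree $n$, with $X$ pluriregular.*

1) *For $2\le k\le m$ we have $g_k\le h_k$, with equality if $k<2\lceil a_1/r\rceil$.*

2) *Suppose that $r\ge2$ and $a_i\equiv1\pmod r$ for all $i$. Then $g_k=h_k$ for $2\le k\le m$, $g_{m+1}=r-1$, and there are no generators of higher degree.*

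3) *In every other case $R$ is generated in degree at most $m$, except for double covers of $\mathbf P^m$, which need one generator of degree $m+2$.*

For $n=3$ we have $a_1=(mr+2)/2$, and the numbers of [GP2] follow. For $m=2$ one recovers those of [GP1].

It is observed in [GP2] that the literal converse of Green's theorem fails for $m\ge3$. Theorem 1 supplies a correct one (Corollary 2.6):

*If $p_g\ge m+2$, a pluriregular canonical ring as in Green's theorem has at most $K_X^m+m-1$ minimal generators. It is generated in degree at most $m$ if and only if it has fewer.*

Our second result makes no assumption on cohomology.

**Theorem 2.** *Let $\pi:X\to Y$ be a canonical cover whose degree $n$ is an odd prime.*

1) *Suppose that $n=3$ or $m\ge2n-3$. Then $X$ is pluriregular, and $R$ is generated in degree at most $\lceil a/r\rceil$, where $a=\lfloor\frac{n-2}{n-1}(mr+2)\rfloor$. The only exception to this bound is the case $n=3$, $m$ even, $r\ge2$, and then $r\le3$.*

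2) *If $X$ is smooth and $m\ge12n^3$, then $R$ is generated in degree at most $(m+2)/2$. For every $n$ this bound is attained in infinitely many dimensions.*

We mention some consequences and complements.

(1) The main theorem of [GP2] holds without pluriregularity. In [GP2, Theorem 3.3] pluriregularity was deduced from flatness; we need no such hypothesis.

(2) In even dimension the targets of triple canonical covers are exactly $\mathbf P^m$ and the cones over a conic and over a twisted cubic. For surfaces this is due to Horikawa and Konno (see [Kon], [MP]).

(3) Question 2.14 of [GP2] asks whether $K_X^{\otimes k}$ gives a projectively normal embedding when $n=3$, $m$ is even, $r>1$ and $(m+2)/2\le k\le m$. It never does, since it is not very ample (Theorem 3.9).

(4) Theorem 2(2) shows that the halving of Green's bound found in [GP2] is not peculiar to triple covers. It holds for composite odd $n$ too if $Y$ is not a scroll, in particular if $m$ is even (Theorem 4.6).

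(5) For smooth covers of $\mathbf P^m$ or of a quadric with $m\ge12n^3$, the ring is a complete intersection, and we describe all the possible systems of degrees (Theorem 4.3).

The examples of Section 5 show that Theorem 1 fails without pluriregularity, and that Theorem 2(2) fails without smoothness. They also show that the bound of Theorem 2(1) is sharp for $n=5$. We do not claim that it is sharp for $n\ge7$, nor that our lower bounds on $m$ are optimal.

As for the methods, the reduction to $C$ and the use of the algebra $\varphi_*\mathcal O_C$ come from [GP1] and [GP2]. We combine them with the perfect pairing that duality puts on this algebra. Pluriregularity is obtained from Horrocks' correspondence and the theorems of Evans–Griffith and Kollár. Section 4 is in the spirit of Barth-type theorems for covers of small degree, such as [L]. In large dimension some fiber of $\pi$ is the Artinian algebra that governs the generators, and smoothness forces this algebra to be a complete intersection.

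**Convention.** The ground field $\mathbf k$ is algebraically closed of characteristic $0$. We refer to [KM] for standard facts on singularities and vanishing theorems. "Generator" always means minimal homogeneous generator.

## 2. The canonical ring of pluriregular covers

In this section we prove Theorem 1, working first on the curve $C$.

**Notation 2.1.** Let $\pi:X\to Y$ be a canonical cover. Let $H$ be the hyperplane class of $Y$, and put $\mathcal L=\omega_Y(-1)$. Let $\Gamma\cong\mathbf P^1$ be a general curve section of $Y$, with coordinate ring $P=\mathbf k[x_0,x_1]$. The curve $C=\pi^{-1}(\Gamma)$ is smooth and irreducible. We write $\varphi=\pi|_C$ and $\theta=K_X|_C$. Then $\mathcal O_Y(1)|_\Gamma=\mathcal O(r)$ and, by adjunction, $\mathcal L|_\Gamma=\mathcal O(-mr-2)$.

The next two lemmas use only that $\pi$ is finite and $K_X=\pi^*\mathcal O_Y(1)$. They do not need the linear series to be complete.

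**Lemma 2.2.** *There is a decomposition $\pi_*\mathcal O_X=\mathcal O_Y\oplus E\oplus\mathcal L$, with $E$ reflexive of rank $n-2$, such that:*

1) *if $\lambda$ is the projection to $\mathcal L$, the pairing $(s,t)\mapsto\lambda(st)$ is perfect on $\pi_*\mathcal O_X$ and on $E$;*

2) *for $0<i<m$ we have $H^i(E)=H^i(\mathcal O_X)$, $H^i(E(1))=H^i(K_X)$, and $H^i(E(k))=0$ if $k\ne0,1$.*

*Proof.* Duality for $\pi$ gives $\pi_*\mathcal O_X\cong\mathcal Hom(\pi_*\mathcal O_X,\mathcal L)$. Let $\lambda$ be the image of $1$. Then $\lambda(1)\in H^0(\mathcal L)=0$.

The dual of the trace map is a map $j:\mathcal L\to\pi_*\mathcal O_X$ with $\lambda(j(\eta)s)=\operatorname{tr}(s)\eta$. So $j/n$ is a section of $\lambda$. On $\mathcal O_Y\oplus j(\mathcal L)$ the pairing has a matrix of the form $\left(\begin{smallmatrix}0&n\\ n&*\end{smallmatrix}\right)$, and is therefore perfect. Taking $E$ to be the orthogonal complement gives 1).

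The coordinate ring of $Y$ is Cohen–Macaulay, so no twist of $\mathcal O_Y$ or $\mathcal L$ has intermediate cohomology. Now 2) follows from Kawamata–Viehweg vanishing and Serre duality on $X$. ∎

Write $E|_\Gamma=\bigoplus\mathcal O(-a_i)$. The ring $T_C=\bigoplus_kH^0(\varphi^*\mathcal O(k))$ is free over $P$. It has a basis $1,u_1,\dots,u_{n-2},w$ of degrees $0,a_1,\dots,a_{n-2},mr+2$, and $\lambda$ is the coefficient of $w$.

**Lemma 2.3.**

1) *We have $a_i+a_{n-1-i}=mr+2$. For each $i$ there is a $j$ such that $\lambda(u_iu_j)$ is a nonzero constant, and then $a_i+a_j=mr+2$.*

2) *If $n$ is an odd prime, then $(n-1)a_1\ge mr+2$.*

*Proof.* The matrix $(\lambda(u_iu_j))$ is invertible over $P$, which gives 1).

If $n$ is prime, $u_1/x_0^{a_1}$ generates the function field of $C$ over that of $\Gamma$. So $1,u_1,\dots,u_1^{n-1}$ are linearly independent over $P$, and $\lambda(u_1^l)\ne0$ for some $l\le n-1$. Hence $la_1\ge mr+2$. ∎

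Part 2) is a case of the known inequalities for the scrollar invariants of primitive covers (see [DP], [VV]).

**Proposition 2.4.** *Assume that $r+1\le a_i\le(m-1)r+1$ for all $i$. Then the generators of degree at least $2$ of $R_\theta=\bigoplus_kH^0(\theta^{\otimes k})$ are as described in Theorem 1.*

*Proof.* The part of degree $k$ of $R_\theta$ is $(T_C)_{kr}$, and its part of degree $1$ is $P_r$. Put $\bar R=R_\theta/P_rR_\theta$. The generators in question are counted by $\bar R_+/\bar R_+^2$.

Let $c_i=\lceil a_i/r\rceil$ and $d_i=c_ir-a_i$. Then $2\le c_i\le m$ and $0\le d_i\le r-1$. Since $P_rP_l=P_{r+l}$ for $l\ge0$, the space $\bar R_+$ is the direct sum of:

- the spaces $P_{d_i}u_i$, in degree $c_i$;
- the space $P_{r-2}w$ in degree $m+1$ if $r\ge2$, or the space $\mathbf kw$ in degree $m+2$ if $r=1$.

Thus $\dim\bar R_k=h_k$ for $2\le k\le m$. As $\bar R_+^2$ vanishes in degrees less than $2c_1$, we get 1).

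Let $r=1$. If $n\ge3$, Lemma 2.3(1) shows that $w\in\bar R_+^2$. If $n=2$, then $w$ is a generator.

Let $r\ge2$, and suppose that some $a_i\not\equiv1\pmod r$. Then $d_i\le r-2$. Choose $j$ as in Lemma 2.3(1). We have $d_i+d_j\equiv-2\pmod r$ and $0\le d_i+d_j\le2r-3$. So $d_i+d_j=r-2$ and $c_i+c_j=m+1$. Therefore $P_{d_i}u_i\cdot P_{d_j}u_j$ maps onto $P_{r-2}w=\bar R_{m+1}$. This finishes 3).

Finally, let $r\ge2$ and suppose that every $d_i$ equals $r-1$. The products $P_{d_i}u_i\cdot P_{d_j}u_j$ lie in $P_{2r-2}T_C\subset P_rT_C$, so they vanish in $\bar R$. Products involving $\bar R_{m+1}$ vanish for reasons of degree. Hence $\bar R_+^2=0$, which is 2). ∎

**(2.5)** *Proof of Theorem 1.* By Lemma 2.2 and Serre duality, no power of $K_X$ has intermediate cohomology. So $R$ is Cohen–Macaulay, and $R_\theta$ is its quotient by $m-1$ general linear forms. The two rings thus have the same number of generators in each degree $k\ge2$.

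Moreover $h^0(\theta)=(r+m)-(m-1)=r+1$. This forces $a_i\ge r+1$, and then $a_i\le(m-1)r+1$ by Lemma 2.3(1). Proposition 2.4 applies. ∎

**Corollary 2.6.** *Let $X$ be a smooth pluriregular variety of general type of dimension $m\ge2$, with $K_X$ base-point-free and $p_g\ge m+2$. Its canonical ring has at most $K_X^m+m-1$ generators, and the following are equivalent:*

a) *it has exactly $K_X^m+m-1$ generators;*

b) *it is not generated in degree at most $m$;*

c) *the canonical model of $X$ is a cover as in Theorem 1(2).*

*Proof.* Green's theorem and Theorem 1 show that b) and c) are equivalent. In case c) the number of generators is $(r+m)+r(n-2)+(r-1)=K_X^m+m-1$.

Suppose that b) fails. Let $A$ be the quotient of $R$ by $m+1$ general linear forms. It is a Gorenstein algebra of length $K_X^m$ and socle degree $m+2$, and $\dim A_{m+1}=\dim A_1>0$. Both $A_{m+1}$ and $A_{m+2}$ lie in $A_+^2$. So $R$ has at most $(m+1)+(K_X^m-3)$ generators. ∎

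## 3. On the structure of the canonical morphism

From now on $X$ is not assumed to be pluriregular. The goal of this section is Theorem 2(1). By the classification of varieties of minimal degree [EH], $Y$ is of one of the following types.

- **(P)** Projective space $\mathbf P^m$.
- **(Q)** A quadric of rank at least $5$.
- **(S)** A scroll, the image of $\mathbf P(\mathcal O(e_1)\oplus\dots\oplus\mathcal O(e_m))$, with $0\le e_1\le\dots\le e_m$ and $e_{m-1}>0$.
- **(C)** The cone $\mathbf P(1,1,r,\dots,r)$ over a rational normal curve of degree $r\ge2$.
- **(V)** The Veronese surface or a cone over it, that is, $\mathbf P(1,1,1,2,\dots,2)$.

In types (S) and (C), $F$ denotes the class of a ruling. The following lemma extends parity restrictions found in [GP2, §3].

**Lemma 3.1.** *Let $n$ be odd. Then $Y$ is not of type (V). In type (P), $m$ is even. In types (Q) and (S), $m$ is odd.*

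*Proof.* By Lemma 2.2, $2c_1(E)=(n-2)c_1(\mathcal L)$. So $\mathcal L$ is divisible by $2$ in the class group of $Y$.

In types (P) and (Q) this group is $\mathbf ZH$, and $\mathcal L$ is $-(m+2)H$ and $-(m+1)H$ respectively. In type (S) it is $\mathbf ZH\oplus\mathbf ZF$, and $\mathcal L=-(m+1)H+(r-2)F$. In type (V) it is infinite cyclic, and $\mathcal L$ is $-(2m+1)$ times a generator. ∎

We need two theorems on a vector bundle $\mathcal V$ on $\mathbf P^d$. Write $H^i_*(\mathcal V)=\bigoplus_kH^i(\mathcal V(k))$.

- *Horrocks' correspondence* [W, §2]. The complex $\tau_{>0}\tau_{<d}\mathbf R\Gamma_*\mathcal V$, taken in the derived category of graded modules, determines $\mathcal V$ up to line bundle summands. Every complex whose cohomology has finite length and lies in degrees $0<i<d$ arises in this way.
- *The theorem of Evans and Griffith* [EG]. If $H^i_*(\mathcal V)=0$ for $0<i<\min(\operatorname{rk}\mathcal V,d)$, then $\mathcal V$ is a direct sum of line bundles.

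**Lemma 3.2.** *Assume that $l-k\le j-i$ whenever $0<i<j<d$, $H^i(\mathcal V(l))\ne0$ and $H^j(\mathcal V(k))\ne0$. Let $s$ be the number of indices $0<i<d$ with $H^i_*(\mathcal V)\neq0$. Then $s(d+2)\le2\operatorname{rk}\mathcal V$.*

*Proof.* Put $M_i=H^i_*(\mathcal V)$. If $M_j$ begins in degree $k$, the $t$-th term of its minimal resolution is generated in degrees at least $k+t$. For $i<j$, the module $M_i$ vanishes in degrees at least $k+j-i+1$. So $\operatorname{Ext}^{j-i+1}(M_j,M_i)_0=0$.

These groups contain the successive obstructions to splitting $\tau_{>0}\tau_{<d}\mathbf R\Gamma_*\mathcal V$. Hence this complex is isomorphic to $\bigoplus M_i[-i]$. By Horrocks' correspondence and the Krull–Schmidt theorem, each indecomposable summand of $\mathcal V$ has at most one nonzero intermediate cohomology module.

If this module is $H^i_*$, the theorem of Evans and Griffith shows that the summand has rank at least $i+1$. Applied to the dual, it gives rank at least $d-i+1$. So the rank is at least $(d+2)/2$, and there are at least $s$ such summands. ∎

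**Lemma 3.3.** *Let $s$ be the number of indices $0<i<m$ with $H^i(\mathcal O_X)\oplus H^i(K_X)\ne0$. Then $s(m+2)\le2r(n-2)$, and $s$ is even if $m$ is odd. In particular, $s<r$ if $m\ge2n-3$.*

*Proof.* Push $E$ forward by a finite linear projection $Y\to\mathbf P^m$. Since $X$ is Cohen–Macaulay, the result is a vector bundle, of rank $r(n-2)$. By Lemma 2.2(2), Lemma 3.2 applies to it. By Serre duality the set of indices is symmetric under $i\mapsto m-i$. ∎

This lemma does not use completeness of the linear series either.

**Notation 3.4.** In type (C), write $Y=\operatorname{Proj}Q$, where $Q=\mathbf k[x_0,x_1,y_1,\dots,y_{m-1}]$, $\deg x_i=1$ and $\deg y_i=r$. The Weil divisor $F_X=\pi^*F$ satisfies $rF_X\sim K_X$. Put $T=\bigoplus_kH^0(X,kF_X)$, so that $R_k=T_{kr}$. Lemma 2.2, applied over the smooth locus of $Y$, gives
$$T=Q\oplus N\oplus Qw,\qquad \deg w=mr+2.$$
Here $N$ is reflexive of rank $n-2$, and the coefficient $\lambda$ of $w$ defines perfect pairings on $T$ and on $N$.

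Let $U$ be $\operatorname{Spec}T$ minus its vertex. Locally in the étale topology, $U$ is the product of $\mathbf G_m$ with a cyclic cover of an open subset of $X$, and this cover is étale in codimension one. So $U$ has canonical Gorenstein singularities.

**Proposition 3.5.** *Let $Y$ be of type (C), and let $n=3$, or $n\geq 4$ and $m\ge2n-3$. Then $T$ is free over $Q$, with a basis $1,u_1,\dots,u_{n-2},w$ where $\deg u_i=a_i$. In particular $X$ is pluriregular.*

*Proof.* It suffices to show that $N$ is free, since the degrees can then be read off on $\Gamma$. For $n=3$ this is clear, because $N$ is reflexive of rank one. So let $n\ge4$, whence $m\ge5$.

As $U$ is Cohen–Macaulay, $N$ defines a graded vector bundle $\mathcal N$ on $\operatorname{Spec}Q\setminus\{0\}$. For $0<i<m$ we have $H^i(\mathcal N)_k=H^i(X,kF_X)$. This group vanishes unless $0\le k\le r$, by Kawamata–Viehweg vanishing and duality for $\mathbf Q$-Cartier Weil divisors.

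Let $\mathcal N'$ be the restriction of $\mathcal N$ to $x_0=x_1=0$. Let $0<i<m-2$. By the Koszul complex, if $H^i(\mathcal N')_k\neq0$, then one of
$$H^i(\mathcal N)_k,\qquad H^{i+1}(\mathcal N)_{k-1},\qquad H^{i+2}(\mathcal N)_{k-2}$$
is nonzero. In particular $0\le k\le r+2$.

Separating degrees modulo $r$ decomposes $\mathcal N'$ into vector bundles $\mathcal V_0,\dots,\mathcal V_{r-1}$ on $\mathbf P^{m-2}$. Their ranks add up to $n-2$, and $H^i(\mathcal V_j(t))=H^i(\mathcal N')_{j+tr}$.

Each $\mathcal V_j$ satisfies the hypothesis of Lemma 3.2. If $r\ge3$, its intermediate cohomology occurs in at most two consecutive twists. If $r=2$, the hypothesis can fail only if $H^i(\mathcal N')_4\neq0$ and $H^{i+1}(\mathcal N')_0\ne0$ for some $0<i<m-3$. That would give $H^{i+2}(K_X)\ne0$ and $H^{i+1}(\mathcal O_X)\ne0$, whereas $s\le1$ by Lemma 3.3.

Since $2(n-2)<m$, Lemma 3.2 yields $H^i(\mathcal N')=0$ for $0<i<m-2$.

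Let $\mathcal N''$ be the restriction of $\mathcal N$ to $x_0=0$. Multiplication by $x_1$ on $H^i(\mathcal N'')$ is surjective for $0<i<m-2$ and injective for $i=m-2$. These modules have finite length, so they vanish. The same argument with $x_0$ gives $H^i(\mathcal N)=0$ for $0<i<m$. So $N$ has depth $m+1$ and is free. ∎

We can now see which covers of odd degree satisfy the condition of Theorem 1(2).

**Proposition 3.6.** *Let $n$ be odd, let $r\ge2$, and assume that $a_i\equiv1\pmod r$ for all $i$. Then $m$ is even and $Y$ is of type (C). If moreover $n=3$ or $m\ge2n-3$, then $n=3$ and $r\le3$.*

*Proof.* The middle invariant is $a_{(n-1)/2}=mr/2+1$. So $m$ is even, and $Y$ is of type (C) by Lemma 3.1.

Now assume that $n=3$ or $m\ge2n-3$, so that $T$ is free. Let $Z$ be a general fiber of $\operatorname{Spec}T\to\operatorname{Spec}\mathbf k[y_1,\dots,y_{m-1}]$. It is a surface with at worst Du Val singularities, and $\mu_r$ acts on it. By duality over $\mathbf k[x_0,x_1]$, the sheaf $\omega_Z$ is generated by $\lambda\,dx_0\wedge dx_1$. This generator has weight $0$ modulo $r$.

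The algebra $A=\mathcal O(Z)/(x_0,x_1)$ is graded by $\mathbf Z/r$. Its basis elements $1,u_i,w$ have weights $0,1,2$, and the pairing is perfect on $A_1$. We claim:

$(*)$ *If $A$ is local and its maximal ideal is generated by $A_1$, then $r=2$ and $Z$ is smooth at the corresponding point.*

Indeed, $\mu_r$ then acts with weight $1$ on the whole cotangent space of $Z$ at that point. If $Z$ is singular there, it is a hypersurface in three variables whose equation has a nonzero quadratic part. A local generator of $\omega_Z$ then has weight $3-2=1$, which is impossible. If $Z$ is smooth there, a local generator has weight $2$, so $r=2$. This proves $(*)$.

Let $r\ge3$. Then $A_0=\mathbf k$ and $A_2=\mathbf kw=A_1A_1$. By $(*)$, some $u\in A_1$ is not nilpotent. Then $u^r$ is a nonzero constant, so $u$ is a unit. All $r$ graded pieces of $A$ therefore have dimension $1$, and $n=r=3$.

Let $r=2$, so that $\dim A_0=2$. We show that $n-2=\dim A_1\le2$, which forces $n=3$.

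Suppose that $A_0\cong\mathbf k\times\mathbf k$. Then $A$ is a product of two algebras, each with even part $\mathbf k$. If the odd part of a factor is nonzero, it contains a unit of that factor, because the pairing is perfect. It then has dimension $1$.

Suppose that $A_0=\mathbf k[\epsilon]$ with $\epsilon^2=0$. If $A_1$ contains a unit, then $\dim A_1=2$. Otherwise $A_1A_1=\mathbf k\epsilon$, and $\epsilon A_1=0$ because it is orthogonal to $A_1$. So $A$ is local, with maximal ideal minimally generated by a basis of $A_1$. Now $(*)$ gives $\dim A_1\le2$. ∎

For scrolls we use Kollár's theorem [Ko, Theorem 2.1 and Proposition 7.6]. If $f$ is a surjection with connected fibers from a smooth projective $m$-fold to $\mathbf P^1$, then the sheaves $R^if_*\omega$ are torsion-free and $R^{m-1}f_*\omega=\omega_{\mathbf P^1}$. Taking a resolution extends this to varieties with rational singularities.

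**Theorem 3.7.** *Let $n$ be an odd prime, and let $n=3$ or $m\ge2n-3$. Then $X$ is pluriregular. The ring $R$ is generated in degree at most $\lceil a/r\rceil$, where $a=\lfloor\frac{n-2}{n-1}(mr+2)\rfloor$, unless $n=3$, $m$ is even and $r\in\{2,3\}$.*

*Proof.* Type (C) is covered by Proposition 3.5. In type (P), either $n=3$ and $E$ is a line bundle, or Lemma 3.3 applies. In types (Q) and (S), $m$ is odd, so $m\ge2n-3$ even when $n=3$. In type (Q), Lemma 3.3 shows that $s$ is even and less than $2$, so $s=0$.

Let $Y$ be of type (S). Put $\mathcal E=\bigoplus\mathcal O(e_i)$, and let $\tilde X$ be the normalization of $\mathbf P(\mathcal E)$ in the function field of $X$. The morphism $\mathbf P(\mathcal E)\to Y$ contracts no divisor, and so neither does $\tilde X\to X$. Hence $\tilde X$ has canonical singularities, its canonical bundle is the pullback of $H$, and $H^i(\omega_{\tilde X})=H^i(K_X)$.

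Let $G$ be a general fiber of $f:\tilde X\to\mathbf P^1$. It has canonical singularities. The map $G\to\mathbf P^{m-1}$ is finite of degree $n$, and $K_G$ is the pullback of $\mathcal O(1)$. The degree of the Stein factorization of $f$ divides $n$. It is not $n$, for then $G$ would be a union of projective spaces. So $G$ is connected.

By Lemma 3.3 applied to $G$, the variety $G$ is pluriregular. By Horrocks' criterion and Lemma 2.3(2), the direct image of $\mathcal O_G$ is
$$\mathcal O\oplus\bigoplus_i\mathcal O(-a_i')\oplus\mathcal O(-m-1),\qquad a_i'\ge\frac{m+1}{n-1}\ge2. \tag{3.7.1}$$
Thus $h^0(K_G)=m$.

The bundle $f_*\omega_{\tilde X}$ has rank $m$ and contains $\mathcal E$ as a direct summand, so it equals $\mathcal E$. By Kollár's theorem, $R^if_*\omega_{\tilde X}$ vanishes for $0<i<m-1$ and equals $\omega_{\mathbf P^1}$ for $i=m-1$. The Leray spectral sequence now gives $H^i(\omega_{\tilde X})=0$ for $0<i<m$. So $X$ is pluriregular in all cases.

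Lemma 2.3 gives $a_{n-2}=mr+2-a_1\le a$. The bound follows from Theorem 1 and Proposition 3.6. ∎

**Corollary 3.8.** *The canonical ring of every triple canonical cover has the generators listed in [GP2, Theorem 1]. If $m$ is even, $Y$ is $\mathbf P^m$ or a cone over a conic or a twisted cubic.*

*Proof.* Apply Theorems 3.7 and 1 with $a_1=(mr+2)/2$. For even $m$ and $r\ge2$, use Proposition 3.6. ∎

We end the section with the answer to [GP2, Question 2.14].

**Theorem 3.9.** *Let $n=3$, $m$ even and $r\ge2$. If $k\le m$, then $K_X^{\otimes k}$ is not very ample. If $k\ge m+1$, it embeds $X$ as a projectively normal variety.*

*Proof.* By (2.5) and the proof of Proposition 2.4, $R_l=R_1R_{l-1}$ for $l\ge m+2$. This gives the second assertion, which for smooth $X$ is in [GP2, Theorem 2.13].

By Propositions 3.5 and 3.6, $T$ has a basis $1,z,w$ over $Q$ with $\deg z=mr/2+1$. Since $\lambda(z^2)$ is a nonzero constant, we may write $T=Q[z]/(z^3+bz+c)$ with $b,c\in Q$. Let $I=(x_0,x_1)\subset Q$. Then
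$$T'=Q\oplus I^{r-1}z\oplus I^{2r-2}z^2$$
is a subring of $T$.

Let $k\le m$. The elements of $R_k=T_{kr}$ do not involve $z^2$. Their coefficient of $z$ has degree congruent to $-1$ modulo $r$, so it lies in $I^{r-1}$. Hence $R_k\subset T'$.

On the other hand, for every $l\ge m+1$ the element $y_1^{l-m-1}x_0^{r-2}z^2$ of $R_l$ is not in $T'$. So $\operatorname{Sym}^tR_k\to R_{tk}$ is not surjective for any large $t$, and $K_X^{\otimes k}$ is not very ample. ∎

## 4. The canonical ring of smooth covers of large dimension

Throughout this section $X$ is smooth and $m\ge12n^3$. We start with two algebraic lemmas.

**Lemma 4.1.** *Let $P'$ be a positively graded polynomial ring in at least $\rho^3/2+2$ variables. Let $B$ be a graded $P'$-algebra with $B_0=\mathbf k$, free of rank $\rho$. Then there is a point $q\ne0$ of $\operatorname{Spec}P'$ whose fiber algebra is isomorphic to $B/P'_+B$. One may also require two given variables to vanish at $q$.*

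*Proof.* Take a homogeneous basis containing $1$. The products of the other basis elements are described by fewer than $\rho^3/2$ homogeneous structure constants. Those of positive degree, together with the two given variables, have a common zero $q\ne0$. The multiplication tables at $q$ and at $0$ coincide. ∎

**Lemma 4.2.** *A positively graded Artinian complete intersection $A$ of odd length and socle degree $\sigma$ is generated in degree at most $\sigma/2$.*

*Proof.* Take a minimal presentation $A=\mathbf k[v_1,\dots,v_l]/(f_1,\dots,f_l)$. Then $\sigma=\sum\deg f_i-\sum\deg v_i$. Suppose that $\deg v_1>\sigma/2$.

Some $f_i$ contains a pure power $v_1^t$, with $t\ge2$. Choose $t$ minimal and call that equation $f_1$. After subtracting multiples of $f_1$, we may assume that $f_2,\dots,f_l$ vanish on the $v_1$-axis. Then $A$ surjects onto $\mathbf k[v_1]/(v_1^t)$. So $(t-1)\deg v_1\le\sigma$, and $t=2$.

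The ring $B=\mathbf k[v_1,\dots,v_l]/(f_2,\dots,f_l)$ is a one-dimensional complete intersection. Its $a$-invariant is $\sigma-2\deg v_1<0$. Hence $H^0(\operatorname{Proj}B,\mathcal O)=B_0=\mathbf k$. So $\operatorname{Proj}B$ is a single point, which must be the $v_1$-axis. It follows that $v_1$ is a nonzerodivisor on $B$.

For a homogeneous nonzerodivisor $g$, the length of $B/gB$ is proportional to $\deg g$. Therefore $A=B/f_1B$ has twice the length of $B/v_1B$, a contradiction. ∎

**Theorem 4.3.** *Let $r\le2$ and let $n$ be arbitrary. Then $X$ is pluriregular and $R$ is a complete intersection. The algebra $R/R_1R$ is an Artinian complete intersection of length $n$ and socle degree $m+3-r$, with no elements of degree $1$.*

*Conversely, for any $m\ge2$, every such algebra arises from a smooth canonical cover of $\mathbf P^m$ (if $r=1$) or of a smooth quadric (if $r=2$).*

*Proof.* Lemma 3.3 shows that $X$ is pluriregular. So $R$ is free of rank $rn$ over the coordinate ring $P'$ of a finite linear projection $Y\to\mathbf P^m$.

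By Lemma 4.1, $A=R/P'_+R$ is the algebra of a fiber of $X\to\mathbf P^m$. This is a finite morphism of smooth varieties, so $A$ is a complete intersection, and hence so is $R$. The socle degree of $A$ is $m+2$. This settles the case $r=1$.

If $r=2$, then $A_1=\mathbf kx$, and $x^2=0$ by the equation of $Y$. This relation has the least possible degree, so it may be taken as one of the defining equations of $A$. Thus $R/R_1R=A/xA$ is a complete intersection. Its Hilbert series is that of $A$ divided by $1+t$, which gives the stated length and socle degree.

Conversely, let $\mathbf k[v_1,\dots,v_l]/(f_1,\dots,f_l)$ be such an algebra, and let $S$ be the coordinate ring of $Y$. Put
$$R=S[v_1,\dots,v_l]/(f_1-\gamma_1,\dots,f_l-\gamma_l),$$
with $\gamma_i\in S$ general of degree $\deg f_i$. Then $R$ is free of rank $n$ over $S$, and $R_1=S_1$. The variety $X=\operatorname{Proj}R$ is smooth by Bertini's theorem, and $K_X=\mathcal O_X(1)$ by adjunction. ∎

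We turn to smooth scrolls $Y=\mathbf P(\mathcal E)$, where $\mathcal E=\bigoplus\mathcal O(e_i)$. Put $e=e_1\ge1$ and $\Delta=r-me=\sum(e_i-e)$. Smoothness of $X$ forces $Y$ to be almost balanced.

**Lemma 4.4.** *We have $\Delta\le n(e+2)$.*

*Proof.* Assume that $\Delta>0$. Let $t_i\in H^0(H-e_iF)$ be the fiber coordinates of $Y$. In a standard chart with $t_1=1$, let $\nu$ be the monomial valuation with $\nu(t_i)=e_i-e$ that is trivial on $\mathbf k(\mathbf P^1)$. It is a multiple of a divisorial valuation, and its log discrepancy is $\operatorname{ld}_Y(\nu)=\Delta$.

A section of $\alpha H-\beta F$ involves only monomials $\prod t_i^{\alpha_i}$ with $\sum\alpha_i=\alpha$ and $\sum\alpha_ie_i\ge\beta$. So its value is at least $\beta-\alpha e$.

Let $v$ extend $\nu$ to the function field of $X$. The Jacobian $J$ of $\pi$ is a section of $\pi^*((m+1)H-(r-2)F)$. The $i$-th coefficient of its characteristic polynomial therefore has value at least $i(\Delta-e-2)$. Hence $v(J)\ge\Delta-e-2$. The ramification formula reads
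$$\Delta=\operatorname{ld}_X(v)+v(J),$$
so $\operatorname{ld}_X(v)\le e+2$.

At each point of $X$, the Jacobian generates the socle of the local algebra of the fiber [SS]. That algebra has length at most $n$, so $J$ has multiplicity at most $n-1$ everywhere. Since $X$ is smooth, the pair $(X,\frac1{n-1}\operatorname{div}J)$ is log canonical. That is, $v(J)\le(n-1)\operatorname{ld}_X(v)$. We conclude that $\Delta\le n\operatorname{ld}_X(v)\le n(e+2)$. ∎

**Proposition 4.5.** *If $Y$ is a smooth scroll and $n$ is an odd prime, then $R$ is generated in degree at most $(m+1)/2$.*

*Proof.* Let $f:X\to\mathbf P^1$ be the induced fibration, with fibers $G_t$. Put
$$\mathcal R=\bigoplus_kf_*K_X^{\otimes k},\qquad\mathcal S=\operatorname{Sym}\mathcal E,\qquad\mathcal B=\mathcal R/\mathcal E\mathcal R.$$

*Step 1. The algebra $\mathcal B$.* The sheaves $R^if_*K_X^{\otimes k}$ are locally free for $k\ge1$. This is Kollár's theorem for $k=1$, and follows from relative vanishing for $k\ge2$. So $h^i(G_t,K_X^{\otimes k})$ is independent of $t$ for $k\ge1$, and for all $k$ by Serre duality on $G_t$.

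By Horrocks' criterion, the splitting (3.7.1) thus holds on every fiber. Hence $\mathcal R$ is free over $\mathcal S$ locally on $\mathbf P^1$. The $\mathcal B_j$ are vector bundles whose ranks add up to $n$. We have $\mathcal B_0=\mathcal O$ and $\mathcal B_{m+1}=\mathcal O(r-2)$, and the other nonzero $\mathcal B_j$ have $3\le j\le m-2$. Lemma 2.2 gives perfect pairings
$$\mathcal B_j\otimes\mathcal B_{m+1-j}\to\mathcal O(r-2).$$

By Lemma 4.1, each fiber of $\mathcal B$ is the algebra of a fiber of $\pi$, so it is a complete intersection. By Lemma 4.2, the multiplication map
$$\mathcal C_j=\bigoplus_{0<i<j}\mathcal B_i\otimes\mathcal B_{j-i}\longrightarrow\mathcal B_j$$
is surjective for $j>(m+1)/2$.

*Step 2. The degrees in $\mathcal B_j$.* For $j\ge2$ the divisor $(j-1)(H-eF)+F$ is ample on $Y$. Kodaira vanishing on $X$ gives $H^1(\mathcal R_j(1-(j-1)e))=0$, and the same then holds for the quotient $\mathcal B_j$. Together with the pairings, this shows that for $j>0$ every summand $\mathcal O(b)$ of $\mathcal B_j$ satisfies
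$$je-e-2\le b\le je+\Delta. \tag{4.5.1}$$
In particular every $\mathcal B_j$ is globally generated. By induction on $j$, so is every $\mathcal R_j$.

The Koszul complex
$$\textstyle\bigwedge^2\mathcal E\otimes\mathcal R_{j-2}\to\mathcal E\otimes\mathcal R_{j-1}\to\mathcal R_j\to\mathcal B_j\to0$$
is exact. On $\mathbf P^1$, globally generated sheaves have no $H^1$, and multiplication of sections of two globally generated bundles is surjective. It follows that $R/R_1R=\bigoplus_jH^0(\mathcal B_j)$.

*Step 3. Global sections.* Let $(m+1)/2<j\le m+1$, and let $\mathcal K$ be the kernel of $\mathcal C_j\to\mathcal B_j$. The rank $\rho$ of $\mathcal C_j$ is at most $(n-2)^2$.

Twist by $\mathcal O(-je)$. By (4.5.1), the summands of $\mathcal C_j$ then have degrees between $-2e-4$ and $2\Delta$. Those of $\mathcal B_j$ and of $\mathcal K$ have degrees at most $2\Delta$. Comparing total degrees, every summand of $\mathcal K(-je)$ has degree at least
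$$-\rho(2e+4+2\Delta)\ge-2(n-2)^2(n+1)(e+2)\ge-6n^3e,$$
where we used Lemma 4.4.

Since $j>6n^3$, we get $H^1(\mathcal K)=0$. So $H^0(\mathcal B_j)$ is spanned by the products $H^0(\mathcal B_i)\cdot H^0(\mathcal B_{j-i})$ with $0<i<j$. By Step 2, $R$ has no generator of degree $j$, and none of degree greater than $m+1$. ∎

**Theorem 4.6.** *Let $X$ be smooth, let $n$ be odd and let $m\ge12n^3$. If $Y$ is of type (S), assume that $n$ is prime. Then $R$ is generated in degree at most $(m+2)/2$.*

*Proof.* Type (V) is excluded by Lemma 3.1. In types (P) and (Q), apply Theorem 4.3 and Lemma 4.2.

Type (C) does not occur. Indeed, $T$ is free by Proposition 3.5. Lemma 4.1 gives a point $q\ne0$ of $\operatorname{Spec}Q$, with $x_0=x_1=0$, that has a single preimage in $U$. This preimage is fixed by $\mu_r$. But $F_X$ is Cartier because $X$ is smooth, so $\mathbf G_m$ acts freely on $U$.

In type (S), the morphism $\tilde X\to X$ from the proof of Theorem 3.7 contracts no divisor. Since $X$ is smooth, it is an isomorphism. So $\mathbf P(\mathcal E)\to Y$ is finite, $Y$ is smooth, and Proposition 4.5 applies. ∎

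Theorem 2 follows from Theorems 3.7 and 4.6 and from Example 5.3 below.

## 5. Examples

**Example 5.1.** Let $Y=\mathbf P^1\times\mathbf P^{m-1}$ in its Segre embedding, so that $r=m$. Choose globally generated line bundles with $L_1\otimes L_2=\mathcal O(3,m+1)$. Let $X$ be the fiber product of the double covers branched along general members of $|L_1^{\otimes2}|$ and $|L_2^{\otimes2}|$. Then $X$ is smooth and $K_X=\pi^*\mathcal O(1,1)$.

In the three cases below no $L_i^{-1}(1)$ has sections, so $\pi$ is a canonical cover of degree $4$. The bundle $\mathcal O(\alpha,\beta)$ has degree $\alpha+\beta(m-1)$ on $\Gamma$.

a) Take $L_1=\mathcal O(2,1)$ and $L_2=\mathcal O(1,m)$. Both are ample, so $X$ is pluriregular. The invariants $a_i$ are $m+1$ and $m^2-m+1$. So $R$ has $m-1$ generators of degree $m+1$.

b) For $m\ge3$, take $L_1=\mathcal O(2,2)$ and $L_2=\mathcal O(1,m-1)$. Again $X$ is pluriregular, but the invariants are $2m$ and $m^2-2m+2$. So $R$ is generated in degree at most $m$. Thus the alternative in Theorem 1 is not decided by $Y$ and $n$.

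c) Take $L_1=\mathcal O(3,0)$ and $L_2=\mathcal O(0,m+1)$. Then $X$ has a curve of genus $2$ as a factor, so it is irregular. Sections that are odd under the second involution first appear in degree $m+1$, where they span a space of dimension $2m+1>r-1$. So Theorem 1 fails without pluriregularity, and pluriregularity is not automatic for $n=4$ in any dimension.

**Example 5.2.** Both cones of Corollary 3.8 occur in every even dimension. Let $r\in\{2,3\}$ and $a=mr/2+1$. Put $T=Q[z]/(z^3+bz+c)$, where $\deg z=a$ and $b,c\in Q$ are general of degrees $2a$ and $3a$.

If $r=3$, the punctured cone $U$ is smooth by Bertini's theorem. If $r=2$, it is smooth outside $x_0=x_1=z=0$. Along that locus its equation is $zb_0(y)+x_0c_0(y)+x_1c_1(y)$ plus terms of order at least $3$ in $x_0,x_1,z$, with $b_0,c_0,c_1$ general forms. So at a singular point the quadratic part has rank $6$, and the singularity is rational.

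In both cases $X=\operatorname{Proj}T$ has rational singularities, and $\omega_X=\mathcal O_X(r)$ is invertible. Hence $X$ has canonical singularities. Since $T_r=Q_r$, it is a triple canonical cover of $\operatorname{Proj}Q$. For $m=2$ and $r=3$ it is a smooth surface of degree $12$ in $\mathbf P(1,1,3,4)$, whose bicanonical map is not an embedding by Theorem 3.9.

**Example 5.3.** Let $n\ge5$ be odd and let $t\ge1$. The complete intersection
$$\mathbf k[u,v]/(uv,\ u^2+v^{n-2}),\qquad\deg u=(n-2)t,\quad\deg v=2t,$$
has length $n$ and socle degree $2(n-2)t$. By Theorem 4.3 it gives a smooth canonical cover of $\mathbf P^m$, with $m+2=2(n-2)t$, that has a generator of degree $(m+2)/2$. For $n=3$ use $\mathbf k[u]/(u^3)$. So the bound in Theorem 4.6 is sharp for every odd $n$.

Similarly, take $\deg u=t\ge2$ and $\deg v=2t$. The algebras $\mathbf k[u]/(u^4)$ and $\mathbf k[u,v]/(u^2,v^2)$ give covers of $\mathbf P^{3t-2}$ with the same $a_i$ and with different values of $g_{2t}$. So the inequality in Theorem 1(1) cannot be replaced by a formula in the $a_i$.

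**Example 5.4.** Let $t\ge2$ and $m=4t-4$. Give $u,v,w$ the degrees $t,2t-1,3t-2$. Let $\gamma_1,\dots,\gamma_5$ be general forms in $x_0,\dots,x_m$, with $\deg\gamma_i=it-i+1$. Let $R$ be the quotient of $\mathbf k[x_0,\dots,x_m,u,v,w]$ by the $4\times4$ Pfaffians of the skew-symmetric $5\times5$ matrix with upper triangle
$$\begin{pmatrix}\gamma_5&\gamma_4&w&v\\&w+\gamma_3&v+\gamma_2&u\\&&u+\gamma_1&x_0\\&&&0\end{pmatrix}.$$

Modulo the $x_i$, the Pfaffians become $u^2,\ uv,\ v^2-uw,\ vw,\ w^2$. They define an algebra of length $5$ and socle degree $4t-2=m+2$. By [BE], $R$ is Gorenstein. It is therefore free of rank $5$ over $\mathbf k[x_0,\dots,x_m]$, and $\omega_R=R(1)$.

Let the $\gamma_i$ vary, and restrict to $x\ne0$. The nine nonzero entries then define a smooth morphism to $\mathbf A^9$. The total family is the preimage of the cone over a Schubert divisor of the Grassmannian $G(2,5)$, and that cone has rational singularities [KR]. So for general $\gamma_i$, the variety $X=\operatorname{Proj}R$ has rational Gorenstein, hence canonical, singularities.

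Thus $X$ is a canonical cover of $\mathbf P^m$ of degree $5$. It has a generator of degree $3t-2=\lfloor\frac34(m+2)\rfloor$. So Theorem 2(1) is sharp for $n=5$, and Theorem 2(2) is false for singular $X$.

**Question 5.5.** Does Theorem 4.6 hold for covers of scrolls of composite odd degree? For a given odd prime $n$, what are the least dimensions from which the two parts of Theorem 2 hold?

## References

[BCG] P. Bangere, J. A. Chen and F. J. Gallego, *On higher dimensional extremal varieties of general type*, arXiv:2101.03411.

[BE] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. **99** (1977).

[DP] A. Deopurkar and A. Patel, *The Picard rank conjecture for the Hurwitz spaces of degree up to five*, arXiv:1402.1439.

[EG] E. G. Evans and P. Griffith, *The syzygy problem*, Ann. of Math. **114** (1981).

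[EH] D. Eisenbud and J. Harris, *On varieties of minimal degree (a centennial account)*, Proc. Sympos. Pure Math. **46** (1987).

[G] M. L. Green, *The canonical ring of a variety of general type*, Duke Math. J. **49** (1982).

[GP1] F. J. Gallego and B. P. Purnaprajna, *On the canonical ring of covers of surfaces of minimal degree*, arXiv:math/0111052.

[GP2] F. J. Gallego and B. P. Purnaprajna, *Triple canonical covers of varieties of minimal degree*, arXiv:math/0205010.

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. **123** (1986).

[Kon] K. Konno, *Algebraic surfaces of general type with $c_1^2=3p_g-6$*, Math. Ann. **290** (1991).

[KR] G. Kempf and A. Ramanathan, *Multi-cones over Schubert varieties*, Invent. Math. **90** (1987).

[L] R. Lazarsfeld, *A Barth-type theorem for branched coverings of projective space*, Math. Ann. **249** (1980).

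[MP] M. Mendes Lopes and R. Pardini, *Triple canonical surfaces of minimal degree*, arXiv:math/9807006.

[SS] G. Scheja and U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. **278/279** (1975).

[VV] R. Vakil and S. Vemulapalli, *Tschirnhausen bundles of covers of the projective line*, arXiv:2410.22531.

[W] C. Walter, *Pfaffian subschemes*, arXiv:alg-geom/9406005.
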